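\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\arabic*)}}
\setlist[enumerate,2]{label=\rm{(\roman*)}}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
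\newcommand{\Kb}{\overline{K}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\ant}{\mathrm{ant}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Connected algebraic groups acting on threefolds]{Connected algebraic groups acting on threefolds and on fibrations in rational curves and surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the maximal connected algebraic subgroups of $\Bir(X)$ for every threefold $X$ in characteristic zero. This follows from a study, in arbitrary dimension, of the varieties whose maximal rationally connected fibration has fibres of dimension at most two.
\end{abstract}

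\maketitle

\section{Introduction}

Throughout, $\kk$ is an algebraically closed field of characteristic $0$ and varieties are irreducible. An \emph{algebraic subgroup} of $\Bir(X)$ is an algebraic group acting rationally and faithfully on $X$. A connected one is \emph{maximal} if it lies in no other connected algebraic subgroup. Two pairs $(X,G)$ and $(X',G')$ are \emph{birational} if some birational map $X\dashrightarrow X'$ conjugates $G$ to $G'$. Fong found all the pairs with $G$ maximal and $X$ a surface \cite[Theorems B and D]{Fong}. Theorem \ref{D} below settles the following question in dimension three, and Theorems \ref{A}, \ref{B} and \ref{C} address it in every dimension.

\begin{question}
Which pairs $(X,G)$ with $G$ maximal occur beyond dimension two?
\end{question}

The classification for surfaces was completed in positive characteristic in \cite{FM}. Rational threefolds were treated by Umemura \cite{Umemura} and by Blanc, Fanelli and Terpereau \cite{BFT}. The products $C\times\PP^2$, with $C$ a curve of positive genus, were treated by Fong and Zimmermann \cite{Fong3,FZ}. The paper \cite{FZ} also studies del Pezzo fibrations and conic bundles with irrational generic fibre. It leaves one family undecided, and does not cover the products of $\PP^1$ with a non-ruled surface. The papers \cite{BFT,Fong3,FZ} work with threefold Mori fibre spaces. We use instead the structure of algebraic groups and Galois cohomology, so the dimension of $X$ plays no role.

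Let $X\dashrightarrow Y$ be the maximal rationally connected (MRC) fibration, and put $d=\dim X-\dim Y$. The variety $Y$ is not uniruled \cite{GHS}. By a theorem of Hanamura \cite[Theorems 2.1 and 2.2]{Hanamura}, we can choose $Y$ smooth and projective so that $A=\Aut^\circ(Y)$ is an abelian variety containing every connected algebraic subgroup of $\Bir(Y)$. This settles the case $d=0$. We write $Y=A$ when $A$ is transitive on $Y$.

Let $B$ be an abelian variety with dual $\hat B$. We denote by $B_c$ its extension by $\Gm$ with class $c\in\hat B$, and by $B_\eta$ its extension by $\Ga$ with class $\eta\in H^1(B,\OO_B)$. If $B$ acts faithfully on a smooth projective variety $V$, then $M_c\in\Pic^0(V)$ denotes any line bundle which pulls back to $c$ by the orbit maps. The group $B_c$ acts on $M_c$ (Corollary \ref{standard}). A group $G$ is \emph{anti-affine} if $\OO(G)=\kk$. Our first step holds for all $d$ and reduces solvable groups to abelian varieties.

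\begin{theoremA}\label{A}
Let $X$ be a variety. A connected solvable algebraic subgroup $G\subset\Bir(X)$ is maximal if and only if one of the following holds:
\begin{enumerate}
\item $G$ is anti-affine and has a dense orbit;
\item $G$ is a semi-abelian variety with no direct factor $\Gm$, and $G/T$ is maximal in $\Bir(X/T)$, where $T$ is the maximal torus of $G$.
\end{enumerate}
\end{theoremA}

Next we extend \cite[Theorem B]{Fong} from $C\times\PP^1$ to all conic bundles over non-uniruled varieties. For $u,v\in\kk(Y)^*$, let $X_{u,v}$ be the conic bundle $ux^2+vy^2=z^2$. Let $B(u,v)$ be the largest abelian subvariety of $A$ preserving each prime divisor along which $u$ or $v$ has odd order. An abelian variety $G_{u,v}$, isogenous to $B(u,v)$, acts on $X_{u,v}$. For an abelian subvariety $B\subset B(u,v)$, the form $\langle u,v,uv\rangle$ splits into \emph{$B$-components}, which are quadratic forms over $\kk(Y)^B$ indexed by $\hat B[2]$ (Definition \ref{components}).

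\begin{theoremA}\label{B}
Assume $d=1$. A connected algebraic subgroup $G\subset \Bir(X)$ is maximal if and only if $(X,G)$ is birational over $Y$ to one of the following:
\begin{enumerate}
\item $(Y\times\PP^1,\ A\times\PGL_2)$;
\item $(\PP(\OO_Y\oplus M_c),\ A_c)$ with $c\neq0$;
\item $A_\eta$ acting on itself, where $Y=A$ and $\eta\neq0$;
\item $(X_{u,v},G_{u,v})$ where, for $B=B(u,v)$, the $B$-components of $(u,v)$ are anisotropic, and no pair $(u',v')$ with $B(u',v')\supsetneq B$ has the same $B$-components up to isometry.
\end{enumerate}
The four families are disjoint. Over $Y$, a complete invariant is $\pm c$ in $(2)$, the line $\kk\eta$ in $(3)$, and $B$ with the isometry classes of the $B$-components in $(4)$.
\end{theoremA}

When $Y$ is an elliptic curve, these are the four families of \cite{Fong}. The following theorem deals with fibrations in rational surfaces; $\FF_n$ is the $n$-th Hirzebruch surface, and the \emph{degree} of a surface is the square of its canonical class.

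\begin{theoremA}\label{C}
Assume $d=2$. A connected algebraic subgroup $G\subset \Bir(X)$ is maximal if and only if $(X,G)$ is birational over $Y$ to one of the following:
\begin{enumerate}
\item $(Y\times S,\ A\times\Aut^\circ(S))$, where $S$ is $\PP^2$ or $\FF_0$, or where $Y=A$ and $S=\FF_n$ with $n\geq2$;
\item $\PP(\OO\oplus(M_c\boxtimes\OO(n)))$ over $Y\times\PP^1$ with the image of $A_c\times\SL_2$, where $c\neq0$ and $n\geq0$;
\item $((Y'\times\PP^1\times\PP^1)/\iota,\ B'\times\PGL_2)$, where $Y'=Y(\sqrt u)$ for a non-square $u$, the involution $\iota$ exchanges the sheets of $Y'$ and the two lines, $\PGL_2$ acts diagonally, and $B'$ is the lift of $B(u,1)$ to $Y'$;
\item $(X_1\times\PP^1,\ G_1\times\PGL_2)$, with $(X_1,G_1)$ as in Theorem \ref{B} $(3)$ or $(4)$;
\item $(\PP(\OO_Y\oplus M_c\oplus M_{c'}),\ A_c\times_AA_{c'})$, where $c,c'$ generate a non-cyclic subgroup of $\hat A$;
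\item $(\PP(\OO_{X_1}\oplus M_c),\ (G_1)_c)$, with $(X_1,G_1)$ as in Theorem \ref{B} $(4)$ and $0\neq c\in\hat G_1$;
\item $G$ acting on itself, where $Y=A$ and $G$ is $A_\eta\times_AA_{\eta'}$ with $\eta,\eta'$ linearly independent, or $A_\eta\times_AA_c$ with $\eta\neq0$ and $c$ of infinite order;
\item $((P\times_K F)/N,\ G)$, where $G\to B\subset A$ is an isogeny with kernel $N$, $P$ is a $G$-torsor over $K=\kk(Y)^B$ lifting $Y$, and $F$ is a smooth projective geometrically rational $K$-surface with a faithful minimal action of $N$, such that:
\begin{enumerate}
\item if $F$ has degree at least $5$, then $N$ fixes no $K$-point of $F$;
\item $F$ has no $N$-equivariant conic bundle structure with an $N$-stable section;
\item $G$ lies in no larger abelian variety in $\Bir(X)$, which is automatic if $B=A$.
\end{enumerate}
\end{enumerate}
\end{theoremA}

These lists are explicit except on one point. When an abelian variety maps onto a proper subvariety $B$ of $A$, one has to know that it does not extend to a larger one. This is the last condition in Theorem \ref{B} (4) and in Theorem \ref{C} (8), and we do not resolve it in general. For non-trivial groups acting on threefolds we do. Let $\Delta=(\ZZ/2)^2$ act on $\PP^1=\{x^2+y^2=z^2\}$ by changing the signs of $x$ and $y$.

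\begin{theoremA}\label{D}
Let $X$ be a threefold. A non-trivial connected algebraic subgroup $G\subset\Bir(X)$ is maximal if and only if $(X,G)$ is birational to a pair in the table. The trivial group is maximal if and only if $X$ is birational to no threefold in the table.
\begin{center}\upshape
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|p{2.2cm}|p{8.4cm}|p{2.9cm}|}
\hline
$d$ & $Y$ & $X$ & $G$\\ \hline\hline
$0$ & threefold & $Y$, with $A\neq0$ & $A$\\ \hline
$1$ & surface & $Y\times\PP^1$ & $A\times\PGL_2$\\ \cline{3-4}
& & $\PP(\OO_Y\oplus M_c)$, with $c\neq0$ & $A_c$\\ \cline{3-4}
& & $A_\eta$, with $Y=A$ and $\eta\neq0$ & $A_\eta$\\ \cline{3-4}
& & $(Z\times\PP^1)/\Delta$, with $Z$ a minimal non-ruled surface and $\Delta\subset\Aut^\circ(Z)$ & $\Aut^\circ(Z)$\\ \cline{3-4}
& & $X_{u,v}$, where $B\subset B(u,v)$ is an elliptic curve, $u\in\kk(Y/B)$ is not a square, $v$ is not a square on a general $B$-orbit, and $\sqrt u$ is ramified over $Y/B$ if $Y=A$ & $G_{u,v}$, a double cover of $B$\\ \hline
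$2$ & genus $\geq1$ & $Y\times\PP^2$, $Y\times\FF_0$, $(Y'\times\PP^1\times\PP^1)/\iota$ & as in Theorem \ref{C}\\ \cline{2-4}
& genus $1$ & the other varieties in Theorem \ref{C} (1)--(7); the only surface in Theorem \ref{B} (4) is $(Y\times\PP^1)/\Delta$ with $\Delta=Y[2]$ & as in Theorem \ref{C}\\ \cline{3-4}
& & $(E\times F)/N$, with $E$ an elliptic curve and $N\subset E$ finite, acting faithfully on a rational surface $F$ and not birationally conjugate to a subgroup of $\Gm\times\PGL_2\subset\Aut(\FF_0)$ & $E$\\ \hline
$3$ & point & the rational threefolds of Umemura's list \cite{Umemura,BFT} & $\Aut^\circ(X)$\\ \hline
\end{tabular}
\end{center}
\end{theoremA}

The first and last rows are quoted from the literature. The other rows are proved here without using \cite{Fong3,FZ}, with which the rows $d=2$ overlap. Remark \ref{final} compares the results.

\section{Preliminaries}

\subsection{Connected groups and the MRC fibration}

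We use the following standard facts; see \cite{Rosenlicht,BSU,BrionNormal}. A rational action of a connected algebraic group $G$ is regular on some smooth projective model. It has a rational quotient $X/G$, whose general fibres are birational to orbits. We have $G=G_\aff G_\ant$, where $G_\aff$ is the largest connected linear subgroup and $G_\ant$ is the largest anti-affine subgroup. The group $G_\ant$ is central, and $G/G_\ant$ is linear. If $G\subset G'$, then $G_\aff\subset G'_\aff$ and $G_\ant\subset G'_\ant$, so that $G'$ centralises $G_\ant$.

A commutative extension of an abelian variety $B$ by the product of a torus $T$ and a vector group $U$ is anti-affine if and only if the classifying maps $X^*(T)\to\hat B$ and $U^\vee\to H^1(B,\OO_B)$ are injective \cite[Theorem 2.7]{BrionAnti}.

If $G$ acts faithfully on a smooth projective variety $X$, the kernel of $G\to\Alb(X)$ is linear (Nishi--Matsumura). When $G$ is semi-abelian, this kernel is diagonalisable and contains all stabilisers. Hence \emph{a faithful action of a semi-abelian variety is generically free}.

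The MRC fibration is preserved by $\Bir(X)$. For a connected algebraic subgroup $G\subset\Bir(X)$, we write
\[
L=G_\aff,\qquad H=G_\ant,\qquad B=\operatorname{im}(G\to A),\qquad N=\ker(H\to B),\qquad K=\kk(Y)^B.
\]

\begin{lemma}\label{kernel}
The group $L$ acts trivially on $Y$, and the kernel of $G\to B$ is linear. In particular $H\to B$ is onto, $N$ is linear and $\dim G=\dim L+\dim B$.
\end{lemma}

\begin{proof}
Every homomorphism $L\to A$ is trivial. Choose a smooth projective $G$-model on which $X\to Y$ is a morphism. Its general fibres have trivial Albanese variety, so their connected automorphism groups are linear. The anti-affine part of the kernel therefore acts trivially on them, and is trivial.
\end{proof}

We say that $G$ is \emph{vertically maximal} if $G'_\aff=L$ for every connected algebraic subgroup $G'\supset G$. By Lemma \ref{kernel}, a vertically maximal group with $B=A$ is maximal.

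\subsection{Torsors and reduction to the fibre}

\begin{lemma}\label{lift}
Let $0\to N\to H\to B\to0$ be an exact sequence of commutative algebraic groups over $\kk$, with $N$ linear and $B$ an abelian variety. For every field $K\supset\kk$, the map $H^1(K,H)\to H^1(K,B)$ is surjective. It is bijective if $N$ is connected.
\end{lemma}

\begin{proof}
Let $y\in H^1(K,B)$, and let $\delta(y)\in H^2(K,N)$ be the obstruction to lifting it. The group $N$ is a product of copies of $\Ga$, $\Gm$ and groups $\mu_n$. Since $H^2(K,\Ga)=0$ and $H^2(K,\mu_n)\subset H^2(K,\Gm)$, it suffices to show that $\chi_*\delta(y)=0$ for each character $\chi$ of $N$. This class is the value at $(y,\chi_*H)$ of the biadditive pairing
\[
H^1(K,B)\times\operatorname{Ext}_\kk(B,\Gm)\longrightarrow H^2(K,\Gm).
\]
The first group is torsion, and the second is $\hat B(\kk)$, which is divisible. So the pairing vanishes. If $N$ is connected, then $H^1(K,N)=0$, which gives injectivity.
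\end{proof}

\begin{corollary}\label{standard}
Let an abelian variety $B$ act faithfully on a smooth projective variety $V$, and let $G$ be an extension of $B$ by a torus $T$. Then $G=B\times_{\Alb(V)}E$ for some extension $E$ of $\Alb(V)$ by $T$. For any such $E$, every faithful $G$-variety $X$ with $X/T=V$ is equivariantly birational over $V$ to $V\times_{\Alb(V)}E$.
\end{corollary}

\begin{proof}
The map $B\to\Alb(V)$ has finite kernel, so its dual is onto and $E$ exists. Both $G$-varieties are generically $G$-torsors over $V/B$ lifting the $B$-torsor $V$. They agree by Lemma \ref{lift}.
\end{proof}

For $G=B_c$, this variety is the complement of the zero section in $M_c$. The next statement is a birational version, over an arbitrary base, of Brion's description of homogeneous bundles over abelian varieties \cite{BrionProj}.

\begin{proposition}\label{reduction}
Let $H,N,B$ be as in Lemma \ref{lift}, with $H$ connected. Let $B$ act faithfully on a variety $V$, put $K=\kk(V)^B$, and fix an $H$-torsor $P$ over $K$ lifting the generic fibre of $V\dashrightarrow V/B$. Then
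\[
F\longmapsto P\times^NF:=(P\times_KF)/N
\]
is an equivalence, for equivariant rational maps, between geometrically irreducible $N$-varieties over $K$ and $H$-varieties over $V$ with geometrically irreducible generic fibre. Rational group actions over $V$ commuting with $H$ correspond to rational actions on $F$ commuting with $N$.
\end{proposition}

\begin{proof}
Given $X\dashrightarrow V$, regularise the action and pass to the generic fibre over $V/B$. The group $H$ acts diagonally on $X\times_VP$, and the projection to the torsor $P$ is equivariant. By descent, $X\times_VP\simeq P\times_KF$ with $F=(X\times_VP)/H$. The action of $N$ on $X$ induces one on $F$. Dividing $X\times_VP$ by the action of $N$ on its second factor gives $X\simeq P\times^NF$. The two constructions are mutually inverse, and they are functorial, also in families.
\end{proof}

The variety $F$ and the generic fibre of $X\dashrightarrow V$ become birational over the function field of $P$. For $G\subset\Bir(X)$ we apply the proposition with $V=Y$ and $H=G_\ant$, and call $F$ the \emph{fibre} of $(X,G)$. It has dimension $d$, is geometrically rationally connected, and $N$ acts faithfully on it. A connected linear group $R\subset\Bir(X)$ commuting with $H$ acts on $F$; we denote by $\overline R$ the image of $R_{\Kb}$ in $\Bir(F_{\Kb})$. This applies to $R=G'_\aff$ for any $G'\supset G$.

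\begin{lemma}\label{bar}
The group $R$ is reductive if and only if $\overline R$ is, and then $\overline R=R_{\Kb}$. In particular, if $R$ is reductive, $R\subset R'$ and $\overline R=\overline{R'}$, then $R=R'$.
\end{lemma}

\begin{proof}
If $\overline R$ is reductive, the unipotent radical of $R$ acts trivially on $F$, hence on $X$, so it is trivial. If $R$ is reductive, every normal subgroup of $R_{\Kb}$ is defined over $\kk$, so $R_{\Kb}$ acts faithfully.
\end{proof}

\begin{lemma}\label{section}
Let $G\subset\Bir(X)$ be an abelian variety. Let $X\dashrightarrow V$ be a $G$-equivariant conic bundle with a $G$-stable rational section. Then $G$ commutes with a subgroup $\Gm\subset\Bir(X)$.
\end{lemma}

\begin{proof}
The kernel $N$ of $G\to\Bir(V)$ is finite, because an abelian variety acts trivially on a rational curve. By Proposition \ref{reduction}, $X$ is birational to $P\times^NF$, where $F$ is a conic with an $N$-fixed rational point. So $N$ is a finite group of affine transformations of a line. It fixes a point of this line, and commutes with the homotheties centred there.
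\end{proof}

\subsection{Subgroups of the plane Cremona group}

Over an algebraically closed field, Enriques' theorem says that each connected algebraic subgroup of $\Bir(\PP^2)$ is conjugate to a subgroup of one of the groups $\mathcal E=\PGL_3$ or $\mathcal E=\Aut^\circ(\FF_n)$ with $n\neq1$, and that these are maximal (see \cite{Fong}). If a group $R$ has a dense orbit $\Omega$, its centraliser in $\Bir(\Omega)$ is the group $\Gamma=\Aut_R(\Omega)$. Let $\Omega_n$ be the complement of the zero section in $\OO_{\PP^1}(n)$.

\begin{lemma}\label{plane}
In characteristic $0$, a non-solvable connected subgroup $R\subset\mathcal E$ is, up to conjugation, one of the following.
\begin{enumerate}[label=\rm(\alph*)]
\item $R=\mathcal E$ is $\PGL_3$ or $\PGL_2^2$, or $R=\SO_3\subset\PGL_3$. Then $\Gamma=1$.
\item $R$ is the diagonal of $\PGL_2^2$. Then $\Gamma=\ZZ/2$ exchanges the two factors of $\FF_0$.
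\item $\Omega=\Omega_n$, $\Gamma=\Gm$, and $R$ is the image of $\SL_2\times\Gamma$ $(n\geq0)$ or of $\SL_2$ $(n\geq1)$. The connected centraliser in $\mathcal E$ of any non-trivial element of $\Gamma$ is $R\Gamma$.
\item $R$ is a factor of $\PGL_2^2$, and its orbits are curves.
\item $R$ is not reductive and has a dense orbit. Then $\Gamma=1$, except for $R=\Ga\times\PGL_2\subset\PGL_2^2$, where $\Gamma=\Ga$.
\end{enumerate}
No two of the five cases are birationally conjugate.
\end{lemma}

\begin{proof}
For $n\geq2$ we have $\Aut(\FF_n)=W_n\rtimes\GL_2/\mu_n$, where $W_n$ is the simple module of binary forms of degree $n$. The non-solvable connected reductive subgroups are therefore:
\begin{itemize}
\item in $\Aut(\FF_n)$, the group $\GL_2/\mu_n$ and its derived subgroup;
\item in $\PGL_3$, the groups $\PGL_3$, $\GL_2$, $\SL_2$ and $\SO_3$;
\item in $\PGL_2^2$, the whole group, $\Gm\times\PGL_2$, a factor and the diagonal.
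\end{itemize}
This gives (a)--(d), with $\Gamma$ computed as the quotient of the normaliser of a stabiliser by that stabiliser. In (c), the weights of $\Gamma$ on $\operatorname{Lie}\mathcal E/\operatorname{Lie}R\Gamma$ are $\pm1$, which gives the claim on centralisers.

Suppose that $R$ is not reductive. If $\mathcal E=\PGL_2^2$, then $R$ is $\Ga\times\PGL_2$ or $(\Ga\rtimes\Gm)\times\PGL_2$. Otherwise $R$ contains the image of $\SL_2$ and the whole unipotent radical of $\Aut(\FF_n)$, or of a maximal parabolic subgroup of $\PGL_3$. Its dense orbit is then the affine plane or the total space of $\OO_{\PP^1}(n)$ with $n\geq1$. The stabiliser of a point fixes no other point of this orbit, so $\Gamma=1$. Finally, the cases are distinguished by reductivity, the dimension of the orbits and $\Gamma$.
\end{proof}

\section{The classification}

\subsection{Solvable groups}

The idea of the next lemma is the one behind the infinite chains of subgroups in \cite[Theorem A]{Fong} and \cite{Kollar}.

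\begin{lemma}\label{unipotent}
Let $G\subset\Bir(X)$ be maximal and let $U\neq0$ be a normal vector subgroup of $G$. Then $G$ has a dense orbit $G/S$, and $\OO(G/SU)=\kk$. In particular, if $L$ is not reductive, then $Y=A=B$ and $K=\kk$.
\end{lemma}

\begin{proof}
Let $W\subset\kk(X)^U$ be a finite-dimensional rational $G$-module. The vector group $U\otimes W$ acts rationally on $X$ by
\[
\Big(\sum u_i\otimes f_i\Big)\cdot x=\Big(\sum f_i(x)u_i\Big)\cdot x,
\]
and this extends to an action of $(U\otimes W)\rtimes G$. By maximality its image is $G$. For $u\neq0$ the subgroup $u\otimes W$ acts faithfully, so $\dim W\leq\dim G$. Hence $\kk(X)^G$ is finite-dimensional over $\kk$, so it equals $\kk$, and there is a dense orbit $G/S$. The domain $\OO(G/SU)$ is a union of such modules $W$, so it equals $\kk$ too. For the last assertion, take for $U$ the centre of the unipotent radical of $L$.
\end{proof}

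\begin{proof}[\bf Proof of Theorem \ref{A}]
In case (1), $G$ is commutative, so it acts simply transitively on its dense orbit and is its own centraliser in $\Bir(X)$. Every connected algebraic $G'\supset G$ centralises $G=G_\ant$, so $G$ is maximal.

\emph{Suppose that $G$ is maximal and $L$ is not a torus.} By the Lie--Kolchin theorem, $L$ has a normal subgroup $U\simeq\Ga$, and $U$ is normal in $G=LH$. Let $G/S$ be the dense orbit given by Lemma \ref{unipotent}. The variety $G/SUH$ is homogeneous under the solvable linear group $G/H$, hence affine. As $\OO(G/SU)=\kk$, it is a point. So the commutative group $UH$ is simply transitive on $G/S$, and $S$ acts on $G/S\simeq UH$ by conjugation. If $U\not\subset H$, then $UH=U\times H$ and
\[
G\subset(\Ga\rtimes\Gm)\times H\subsetneq\PGL_2\times H\subset\Bir(U\times H),
\]
a contradiction. Hence $U\subset H$, the group $S$ is trivial, and (1) holds.

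\emph{Suppose that $G$ is maximal and $L=T$ is a torus.} Then $G$ is semi-abelian. Put $X_1=X/T$ and $G_1=G/T\subset\Bir(X_1)$. Let $G_1'\supset G_1$ be a connected algebraic subgroup, and choose $X_1$ smooth and projective with a regular action of $G_1'$. By Corollary \ref{standard}, we may take $X=X_1\times_{\Alb(X_1)}E$. The connected group $G_1'\times_{\Alb(X_1)}E$ acts faithfully on $X$ and contains $G$, so $G_1'=G_1$. If $G=G_2\times\Gm$, the same corollary gives $X=X_2\times\Gm$ with the product action, and then $G\subsetneq G_2\times\PGL_2$. Thus (2) holds.

\emph{Conversely, assume} (2), and let $G'\supsetneq G$ be connected and algebraic. The centraliser $C$ of $T$ in $G'$ is connected. It acts on $X_1$, and its image is $G_1$ by maximality. The identity component of the kernel acts on a general $T$-orbit through a homomorphism to $T$. By rigidity of homomorphisms to a torus, this homomorphism does not depend on the orbit. So that component is $T$, and $C=G$.

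It follows that $T$ has a non-zero weight $m$ on $\operatorname{Lie}G'_\aff$, which we treat like a root of Demazure \cite{Demazure}. A weight vector is nilpotent and generates a subgroup $U\simeq\Ga$ normalised by $G=TH$. In particular $m$ extends to a character of $G$. Let $J=U\rtimes T$, and let $S\subset J$ be the stabiliser of a general point of $X$. It meets $U$ and $T$ trivially, so it is conjugate under $U$ to a subgroup $T_0\subset T$. The group $T_0\cap\ker m$ is central in $J$, so it lies in $S\cap T=1$. If $T_0$ were infinite, $m\colon T_0\to\Gm$ would be an isomorphism and $T_0$ a direct factor of $G$. Hence $S$ is finite.

Put $V=X/J$. The generic fibre of $X\dashrightarrow V$ has a unique $J$-homogeneous model. As $G$ normalises $J$ and centralises $T$, it acts semilinearly on the ring of $T$-invariant regular functions on this model. Over an algebraic closure of $\kk(V)$, this ring is the ring of invariants of a finite group acting on the affine line $T\backslash J$, so it is a polynomial ring in one variable. Therefore the generic fibre of $X_1\dashrightarrow V$ is birational to a form of the affine line, whose point at infinity is rational and $G_1$-stable. By Lemma \ref{section}, $G_1$ is not maximal, a contradiction.
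\end{proof}

\subsection{Conic bundles}

Let $B\subset A$ be an abelian subvariety, $K=\kk(Y)^B$, and $Y_K$ the generic $B$-torsor. Let $\Sigma_B\subset\kk(Y)^*/\kk(Y)^{*2}$ be the group of classes which have odd order only along $B$-stable divisors. The prime divisors of $Y_K$ are those of $Y$ which are not $B$-stable, so $\Sigma_B=H^1_{\text{\'et}}(Y_K,\ZZ/2)$. Restriction to $Y_{\Kb}$ gives an exact sequence
\[
1\to K^*/K^{*2}\to\Sigma_B\overset{\mu}{\longrightarrow}\hat B[2].
\]
The map $\mu$ is onto, by Lemma \ref{lift} applied to the double covers of $B$. Choose $s_\chi\in\Sigma_B$ with $\mu(s_\chi)=\chi$ for each $\chi\in\hat B[2]$, and $s_0=1$.

\begin{definition}\label{components}
The \emph{$B$-components} of a pair $u,v\in\Sigma_B$ are the diagonal forms $q_\chi$ over $K$, for $\chi\in\hat B[2]$, whose entries are the classes $w/s_\chi$, where $w$ runs over the terms of $(u,v,uv)$ with $\mu(w)=\chi$.
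\end{definition}

Changing $s_\chi$ scales $q_\chi$ by the same factor for all pairs. So it affects neither anisotropy nor the comparison of two pairs. A form of dimension zero counts as anisotropic.

Let $Z=\Spec\kk(Y)[\sqrt u,\sqrt v]$, viewed as a possibly disconnected $\Delta$-torsor. Then $X_{u,v}=(Z\times\PP^1)/\Delta$. This extends the construction of the Atiyah surface in \cite{Fong}; for $Y=B$ see also \cite{BrionProj}.

\begin{proposition}\label{conics}
Let $u,v\in\Sigma_B$.
\begin{enumerate}
\item There is a unique abelian variety $G^B_{u,v}$ acting faithfully on $Z$, commuting with $\Delta$ and lifting $B$. It acts faithfully on $X_{u,v}$.
\item The group $G^B_{u,v}$ is vertically maximal if and only if the $B$-components are anisotropic. Two pairs give actions which are birational over $Y$ if and only if their $B$-components are isometric.
\item If $d=1$, every vertically maximal abelian variety in $\Bir(X)$ with image $B$ arises from such a pair.
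\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $G\to B$ be the isogeny whose kernel $N$ has character group $\hat N=\langle\mu(u),\mu(v)\rangle$, and let $P$ be a $G$-torsor lifting $Y_K$. For $\chi\in\hat N$, take for $s_\chi$ the class of the cover $P/\ker\chi\to Y_K$; it is multiplicative in $\chi$. Write $u=as_{\mu(u)}$ and $v=bs_{\mu(v)}$ with $a,b\in K^*$, and embed $N$ in $\Delta$ by $(\mu(u),\mu(v))$. Then
\begin{equation}\label{model}
Z=P\times^N\Spec K[\sqrt a,\sqrt b],\qquad X_{u,v}=P\times^NF,\qquad F=\{ax^2+by^2=z^2\},
\end{equation}
and $G$ acts through $P$. The $\Delta$-equivariant lifts of the elements of $B$ form an extension of $B$ by $\Delta$, in which $G$ is the only divisible subgroup of finite index. This gives uniqueness.

(2) Let $G$ be any abelian variety whose fibre $F$ is a conic. Then $G$ is vertically maximal if and only if $N$ fixes no $K$-point of $F$. Indeed, one direction is Lemma \ref{section}. For the other, if $N$ commutes with a subgroup $\Ga$ or $\Gm$ of $\Aut(F)$, then the unique fixed point of $\Ga$, or the attracting fixed point of $\Gm$, is rational and $N$-fixed.

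Every conic is defined by a ternary form $q$ of discriminant $1$. Isomorphisms of conics come from isometries of these forms, unique up to sign, and $\Aut(F)=\SO(q)$. In \eqref{model}, put $(\alpha,\beta,\gamma)=(by,ax,\sqrt{-1}\,z)$. Then $q=a\alpha^2+b\beta^2+ab\gamma^2$, and $N\subset\SO(q)$ acts on $\alpha,\beta,\gamma$ with weights $\mu(u),\mu(v),\mu(uv)$. So $q_\chi$ is the restriction of $q$ to the $\chi$-eigenspace. The $N$-fixed $K$-points are the isotropic lines in the eigenspaces, and equivariant isomorphisms are given by isometries respecting the eigenspaces. We conclude by Proposition \ref{reduction}.

(3) If $N$ has an element of order greater than $2$, then $N$ is cyclic. A generator has distinct multipliers $\zeta^{\pm1}\in\kk$ at its two fixed points, so these points are rational, which is excluded. Hence $N\subset\SO(q)$ is killed by $2$, and $N$ and $q$ can be diagonalised simultaneously. This puts $(F,N)$ in the form \eqref{model}.
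\end{proof}

We put $G_{u,v}=G^{B(u,v)}_{u,v}$. Taking $v=1$ also defines the lift of $B(u,1)$ to $Y(\sqrt u)$ used in Theorem \ref{C}.

\begin{proof}[\bf Proof of Theorem \ref{B}]
Suppose that $G$ is maximal and not solvable. By Lemma \ref{unipotent}, either $L$ is reductive or $K=\kk$. In both cases $L_{\Kb}$ acts faithfully on $F_{\Kb}\simeq\PP^1$. So $L=\PGL_2$, $F=\PP^1$ and $N=1$. Then $G=B\times\PGL_2$ acts on $Y\times\PP^1$, and $B=A$ by maximality. Conversely, $A\times\PGL_2$ is vertically maximal by Lemma \ref{bar}, hence maximal.

Suppose that $G$ is solvable and $L\neq1$, and apply Theorem \ref{A}. If $L$ is a torus, then $L=\Gm$ and $X/L=Y$. So $G$ is maximal exactly when $G=A_c$ with $c\neq0$, and $X$ is given by Corollary \ref{standard}. Otherwise $G$ is maximal exactly when it is anti-affine and $X$ is birational to $G$. Then $Y=G/L$, so $G=A_\eta$ with $\eta\neq0$. In both cases the pair is determined over $Y$ by the extension $G\to A$ up to automorphisms of its kernel, that is, by $\pm c$ or $\kk\eta$.

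Finally, let $G$ be a vertically maximal abelian variety, so that $G=G^B_{u,v}$ with anisotropic $B$-components. A connected algebraic group $G'\supsetneq G$ is again a vertically maximal abelian variety. So $G'=G^{B'}_{u',v'}$ with $B\subsetneq B'\subset B(u',v')$, and $G=G^B_{u',v'}$ by uniqueness of lifts. The two pairs then have isometric $B$-components. Conversely, such a pair $(u',v')$ embeds $G$ strictly in $G_{u',v'}$. This gives (4), and the invariants are those of Proposition \ref{conics} (2). The four families are distinguished by $L$.
\end{proof}

\begin{remark}\label{independent}
If $\mu(u)$ and $\mu(v)$ are independent for $B=B(u,v)$, both conditions in Theorem \ref{B} (4) hold. Indeed, the $B$-components have dimension at most one, and they determine $\{u,v,uv\}$ modulo squares.
\end{remark}

\subsection{Fibrations in rational surfaces}

We use the following results on geometrically rational surfaces over a field of characteristic $0$ \cite{Isk79,Isk96}. A minimal one is a del Pezzo surface of Picard rank $1$ or a conic bundle of Picard rank $2$; in the second case its degree is $8$ or at most $4$. A minimal one is rational if and only if it has a rational point and degree at least $5$. Birational maps between these Mori fibre spaces are products of Sarkisov links. The links from a conic bundle of degree $8$ are the elementary transformations, the exchange of two rulings, and the contraction of a $(-1)$-section. The next lemma is known (see \cite{Trepalin}), and we include the short argument.

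\begin{lemma}\label{pointless}
Let $D$ be a conic without rational points. Every minimal surface birational to $D\times\PP^1$ has a conic bundle structure with a section.
\end{lemma}

\begin{proof}
No smooth projective model has a rational point, so no $(-1)$-section can be contracted. It suffices to show that the property ``$S$ has degree $8$ and some ruling of $S$ has a section'' is preserved by an elementary transformation $S\dashrightarrow S'$ over a conic $C$. This is clear if $S\to C$ has a section. Otherwise $S=C\times C'$, and a section of the other ruling is a morphism $C'\to C$. By Witt's theorem, $C\simeq\PP^1$ or $C\simeq C'$, and the second case would give a section of $S\to C$. So $C\simeq\PP^1$. As $S'\to C$ has no section, $S'$ is a form of $\FF_0$. Thus $S'=\PP^1\times C''$, and the second projection has a section.
\end{proof}

\begin{proposition}\label{abelian}
Assume $d=2$. Let $G\subset\Bir(X)$ be an abelian variety, and choose its fibre $F$ smooth, projective and $N$-minimal. The following are equivalent:
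\begin{enumerate}
\item $G$ is not vertically maximal;
\item condition {\rm(i)} or {\rm(ii)} of Theorem \ref{C} $(8)$ fails;
\item $G$ commutes with a subgroup $\Gm\subset\Bir(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We remove the group by twisting, as in \cite{DR}. Write $N=\prod_{i=1}^r\mu_{n_i}$, and let it act on $K'=K((t_1))\cdots((t_r))$ by scaling the variables. Let $\tilde F$ be the twist of $F$ by this $N$-torsor over $\tilde K=(K')^N$. The Galois group of $\tilde K$ acts on $\Pic(F_{\Kb})$ through a surjection onto $N\times\operatorname{Gal}(\Kb/K)$. So $\tilde F$ is minimal, and its conic bundle structures are twists of $N$-equivariant ones $F\to C$.

A rational point of $\tilde F$ is an $N$-invariant element of $F(K')$. By the valuative criterion, it specialises to an $N$-fixed $K$-point. In the same way, a section of the twist of $F\to C$ gives an $N$-invariant point of the generic fibre over $K(C)((t_1))\cdots((t_r))$. It specialises to an $N$-stable section of $F\to C$.

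$(1)\Rightarrow(2)$. A group $\Ga$ or $\Gm$ acts rationally on $F$ and commutes with $N$, so it acts on $\tilde F$. Hence $\tilde F$ is birational to $D\times\PP^1$ for a conic $D$ \cite{Rosenlicht}. If $D$ has a rational point, then $\tilde F$ is rational, and (i) fails. Otherwise (ii) fails, by Lemma \ref{pointless}.

$(2)\Rightarrow(3)$. By Lemma \ref{section}, it suffices to find an $N$-birational model of $F$ which is a conic bundle with an $N$-stable section. So assume that $F$ has degree at least $5$ and an $N$-fixed $K$-point $p$. If $F$ is a conic bundle, it has degree $8$. We take the negative section if $F_{\Kb}\simeq\FF_n$ with $n>0$, and the fibre through $p$ of the other ruling if $n=0$.

Otherwise $F$ is a del Pezzo surface of invariant Picard rank $1$ and degree $5$, $6$, $8$ or $9$. At most two $(-1)$-curves pass through $p$. Their sum is invariant and not ample, so there are none. If the degree is $5$, $6$ or $8$, blow up $p$ and contract the $5$, $3$ or $2$ disjoint $(-1)$-curves meeting the exceptional curve. We obtain a del Pezzo surface of invariant Picard rank $1$ and degree $9$, $8$ or $9$ respectively. It again has a fixed $K$-point, because $N$ has an eigenvector in $T_pF$. So we reach degree $9$, and blowing up a fixed point gives $\FF_1$ with its negative section.

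$(3)\Rightarrow(1)$ is clear.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{C}]
\emph{Solvable groups.} If $L=1$, we obtain (8) from Propositions \ref{reduction} and \ref{abelian}. Otherwise we apply Theorem \ref{A} and Corollary \ref{standard}. If $L=\Gm$, then $X/L$ is a conic bundle over $Y$, and we obtain (6). If $L=\Gm^2$, then $X/L=Y$, and $G/L$ is maximal exactly when it is $A$. The group $A_c\times_AA_{c'}$ has a direct factor $\Gm$ if and only if the kernel of $(c,c')\colon\ZZ^2\to\hat A$ contains a primitive vector, that is, if and only if the image is cyclic. This gives (5). If $L$ is not a torus, $G$ is maximal exactly when it is an anti-affine extension of $Y=A$ by $\Ga^2$ or $\Ga\times\Gm$, acting on itself. This gives (7).

\smallskip
\emph{A non-solvable maximal group is of type $(1)$--$(4)$.} By Lemmas \ref{bar} and \ref{unipotent}, $\overline L=L_{\Kb}$. We go through the cases of Lemma \ref{plane}.

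In cases (a), (b) and (c), the homogeneous space $\Omega$ and the diagonalisable group $\Gamma$ are defined over $\kk$, and the homogeneous model of $F$ is a form of $\Omega$. So $F=Q\times^\Gamma\Omega$ for a $\Gamma$-torsor $Q$ over $K$, and $N\subset\Gamma$. Hence, birationally,
\[
X=Z\times^\Gamma\Omega,\qquad Z=P\times^NQ.
\]
Here $Z$ is the $\Gamma$-torsor over $\kk(Y)$ of $L$-equivariant birational maps from $\Omega$ to the generic fibre of $X$. Every subgroup of $\Bir(X)$ commuting with $L$ therefore acts on $Z$; for connected groups this action commutes with $\Gamma$.

In case (a), $X=Y\times\Omega$, and $G$ lies in $A\times\PGL_3$ or $A\times\PGL_2^2$. So it is of type (1).

In case (b), $Z$ is not trivial, since otherwise $G\subsetneq A\times\PGL_2^2$. So $Z=Y(\sqrt u)$ with $u$ a non-square. The action of $B$ lifts to $Z$, so it preserves the branch divisor. Thus $B\subset B(u,1)$, and $G$ is of type (3).

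In case (c), $\Gamma$ commutes with $G$, so $\Gamma\subset L$. The group $H\Gamma$ is an extension of $B$ by $\Gm$, and it is the restriction of some $A_c$. By Corollary \ref{standard}, $Z$ is equivariantly birational to $M_c$. So $G$ lies in the image of $A_c\times\SL_2$, and equals it. If $c=0$, we can take $M_c$ trivial, and then $G\subsetneq A\times\Aut^\circ(\FF_n)$. So $G$ is of type (2).

In case (d), the homogeneous space $\PP^1$ has no non-trivial $\PGL_2$-equivariant automorphism. So $X=X_1\times\PP^1$ with $X_1=X/L$, and $H$ acts on the first factor only. Then $H\simeq G/L$ is an abelian variety, which must be maximal in $\Bir(X_1)$. So $G$ is of type (4).

In case (e), $Y=A$, $K=\kk$ and $X=H\times^NF$. If $N=1$, then $G=A\times L$ with $L$ maximal in $\Bir(\PP^2)$, so $G$ is of type (1). Otherwise $L=\Ga\times\PGL_2$ and $N=\Ga$. So $H=A_\eta$ with $\eta\neq0$, $X=A_\eta\times\PP^1$, and $G$ is of type (4).

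\smallskip
\emph{The groups of types $(1)$--$(4)$ are maximal.} Let $G'\supset G$ be connected and algebraic, and put $L'=G'_\aff$. We conjugate $\overline{L'}$ into one of the groups $\mathcal E$. Lemma \ref{plane} then describes the position of $\overline L$ in $\mathcal E$.

In type (1), $\overline L$ is maximal in the plane Cremona group, so $\overline{L'}=\overline L$. Hence $L'=L$, by Lemma \ref{bar} or because $K=\kk$. As $B=A$, the group $G$ is maximal.

In type (2), the subgroup $N\subset\Gamma$ is not trivial, since otherwise $H$ would split $A_c\to A$. As $\overline{L'}$ centralises $N$, Lemma \ref{plane} (c) gives $\overline{L'}=\overline L$. We conclude as before.

In type (3), $\overline{L'}$ lies between the diagonal and $\PGL_2^2$, so it equals one of them. If it is $\PGL_2^2$, then $L'=\PGL_2^2$ by Lemma \ref{bar}. Since $\Gamma=1$ in case (a), we get $X=Y\times\FF_0$ with $L$ acting diagonally. Then $Z=Y'$ is a trivial cover, a contradiction. So $L'=L$, and $G'_\ant$ acts on $Y'$. Its image in $A$ lies in $B(u,1)$, so $G'=G$ by Lemma \ref{kernel}.

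In type (4), the subgroup $\PGL_2$ has one-dimensional orbits, so it is a factor of $\mathcal E=\PGL_2^2$. Hence $L'$ preserves the fibration $X\to X_1$. So does $G'_\ant$, which commutes with $\PGL_2$. The image of $G'$ in $\Bir(X_1)$ is $G_1$ by maximality. The identity component $R$ of the kernel is linear by Lemma \ref{kernel}, and $\overline R=\PGL_2$. So $R=\PGL_2$ by Lemma \ref{bar}, and $G'=G$.
\end{proof}

\begin{remark}
The eight families are distinguished by $L$ and the dimension of its orbits. The proof recovers the defining data from $(X,G)$, and shows that they determine the pair over $Y$. These data are:
\begin{itemize}
\item $S$ in (1), the cover $Y'$ in (3), and $(X_1,G_1)$ in (4);
\item $(n,c)$ in (2), with $c$ taken up to sign if $n=0$;
\item $(c,c')$ modulo $\GL_2(\ZZ)$ in (5), and $(X_1,G_1,\pm c)$ in (6);
\item the plane $\langle\eta,\eta'\rangle$ or the pair $(\kk\eta,\pm c)$ in (7);
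\item the isogeny $G\to B$ and, once $P$ is fixed, the $N$-birational class of $F$ in (8).
\end{itemize}
Here and in Theorem \ref{B}, the birational classes of pairs are the orbits of $\Bir(Y)$ on the classes over $Y$.
\end{remark}

\subsection{Proof of Theorem \ref{D}}

\begin{proof}[\bf Proof of Theorem \ref{D}]
Let $G$ be non-trivial. The case $d=0$ is Hanamura's theorem. If $d=3$, then $G$ is linear, so $X$ is birational to $S\times\PP^1$ \cite{Rosenlicht}. The surface $S$ is rationally connected, hence rational, and \cite{Umemura,BFT} apply.

\smallskip
Let $d=1$. Only Theorem \ref{B} (4) needs to be made explicit. Put $B=B(u,v)\neq0$.

Suppose that $\mu(u)$ and $\mu(v)$ are independent. In \eqref{model} we have $N=\Delta$, so $Z$ is an irreducible non-ruled surface, which we replace by its minimal model. Then $\Delta\subset G_{u,v}\subset\Aut^\circ(Z)$. The last group is an abelian variety, so it commutes with $\Delta$ and acts on $X$. It equals $G_{u,v}$, which is maximal by Remark \ref{independent}. Conversely, if $Z$ is a minimal non-ruled surface and $\Delta\subset\Aut^\circ(Z)$, then the surface $Z/\Delta$ is not ruled. Indeed, stabilisers for the action of an abelian variety are constant along orbits, so an involution in $\Delta$ can fix a curve only if it is a union of orbits; the quotient is then not ruled exactly when the pair belongs to the present row, where $Y=Z/\Delta$ is required to be the MRC base. For every such $Z$, the cover $Z\to Y$ is given by a pair with independent $\mu(u),\mu(v)$. Thus the row lists those $(Z,\Delta)$ for which $Y=Z/\Delta$ is not ruled.

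Suppose that $\mu(u)$ and $\mu(v)$ are dependent. Some anisotropic component has dimension at least $2$, so $K\neq\kk$. Hence $B$ is an elliptic curve and $K$ is the function field of a curve. By Tsen's theorem, ternary forms over $K$ are isotropic. So, after permuting $u,v,uv$, we have $u\in K^*$ and $\chi=\mu(v)\neq0$. As binary forms over $K$ represent $1$, the components are
\[
q_0=\langle u\rangle,\qquad q_\chi\simeq\langle1,u\rangle.
\]
They depend only on $(u,\chi)$, and they are anisotropic exactly when $u$ is not a square. If $A=B$, the last condition of Theorem \ref{B} (4) is empty. Otherwise $Y=A$ is an abelian surface. A pair $(u',v')$ with the same components has $u$ among $u',v',u'v'$ modulo squares. So if $\sqrt u$ is ramified, then $B(u',v')\neq A$, and $G$ is maximal. If $\sqrt u$ is unramified, use the surjection $\hat A[2]\to\hat B[2]$ to choose an unramified class $v'$ with $\mu(v')=\chi$. Then $B(u,v')=A$, and $G$ is not maximal.

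\smallskip
Let $d=2$. Then $A=Y$ if the curve $Y$ has genus $1$, and $A=0$ otherwise. By Tsen's theorem, anisotropy in Theorem \ref{B} (4) forces $B=Y$ and $\langle\mu(u),\mu(v)\rangle=\hat Y[2]$. This gives the first two rows with $d=2$.

In Theorem \ref{C} (8) we have $B=A$, $K=\kk$ and $P=G=E$. By Proposition \ref{abelian}, $G$ is maximal if and only if $N$ commutes with no $\Gm\subset\Bir(F)$. A subgroup of $\Gm\times\PGL_2$ commutes with a $\Gm$. Conversely, if $N$ commutes with $\Gm$, the diagonalisable group $N\Gm$ splits as $\Gm\times N'$ and acts generically freely. By Hilbert's Theorem 90, $F$ is birational to $\Gm\times(F/\Gm)$ with the product action, and $F/\Gm$ is a rational curve. So $N$ is conjugate to a subgroup of $\Gm\times\PGL_2$.

\smallskip
Finally, suppose that the trivial group is not maximal. If $X$ is ruled, it is birational to $Y\times\PP^d$, which is in the table. Otherwise all connected algebraic subgroups of $\Bir(X)$ are abelian varieties of dimension at most $3$. One of largest dimension is non-trivial and maximal, so $X$ is again in the table. The converse is clear.
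\end{proof}

\begin{remark}\label{final}\
\begin{enumerate}[wide]
\item In the row $(Z\times\PP^1)/\Delta$ of the table, the requirement that $Y=Z/\Delta$ be non-ruled is part of the condition $d=1$. It does not follow from the assumption on $Z$ alone. For example, let $Z=(E\times W)/\Delta$ with $\Delta=E[2]$, where $W$ has genus at least $2$ and $W/\Delta\simeq\PP^1$. Then $Z/\Delta\simeq(E/\Delta)\times\PP^1$, so this threefold has $d=2$ and is governed by Theorem \ref{C} (8).

\item Let $C$ be a curve of genus at least $2$. The maximal subgroups of $\Bir(C\times\PP^2)$ are $\PGL_3$, $\PGL_2^2$, and one $\PGL_2$ for each connected double cover of $C$. In \cite[\S1.1]{FZ} it is left open whether a bundle $\PP(\mathcal V\oplus M)$, with $\mathcal V$ stable of rank $2$ and slope $\deg M$, can give a maximal subgroup. It cannot, since its connected automorphism group is $\Gm$.

\item A non-ruled surface has a single maximal subgroup. A non-ruled threefold can have several conjugacy classes. Let $Y=E\times W$, with $E$ elliptic and $W$ of genus at least $2$. Let $s,t\in\kk(E)$ define distinct connected \'etale double covers, and let $a\in\kk(W)$ have a simple zero $w$. By Tsen's theorem $(s,t)=0$ in the Brauer group, so $(a,t)=(as,t)$. This class has residue $t$ along $E\times\{w\}$, so it is not zero. Hence $X_{a,t}$ and $X_{as,t}$ are birational to each other and not ruled. The groups $G_{a,t}$ and $G_{as,t}$ are both maximal. They are not conjugate, as they map to $E$ with degrees $2$ and $4$.

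\item Let $Y$ be an abelian surface. Cup products generate $H^2_{\text{\'et}}(Y,\ZZ/2)\simeq(\ZZ/2)^6$, while the N\'eron--Severi group has rank at most $4$. So some unramified pair $(u,v)$ has a non-zero Brauer class. It gives a smooth conic bundle with irrational generic fibre on which an abelian surface acts, namely one of the homogeneous bundles of \cite{BrionProj}. This case should be added to the last proposition of \cite[\S1.2]{FZ}, which lists only elliptic curves.
\end{enumerate}
\end{remark}

\begin{thebibliography}{GHS03}

\bibitem[BFT23]{BFT} J.~Blanc, A.~Fanelli and R.~Terpereau, \emph{Connected algebraic groups acting on three-dimensional Mori fibrations}, Int. Math. Res. Not. (2023); arXiv:1912.11364.

\bibitem[Bri09]{BrionAnti} M.~Brion, \emph{Anti-affine algebraic groups}, J. Algebra 321 (2009).

\bibitem[Bri13]{BrionProj} M.~Brion, \emph{Homogeneous projective bundles over abelian varieties}, Algebra Number Theory 7 (2013); arXiv:1104.0818.

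\bibitem[Bri17]{BrionNormal} M.~Brion, \emph{Algebraic group actions on normal varieties}, Trans. Moscow Math. Soc. 78 (2017).

\bibitem[BSU13]{BSU} M.~Brion, P.~Samuel and V.~Uma, \emph{Lectures on the structure of algebraic groups and geometric applications}, Hindustan Book Agency, 2013.

\bibitem[Dem70]{Demazure} M.~Demazure, \emph{Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona}, Ann. Sci. \'Ec. Norm. Sup\'er. 3 (1970).

\bibitem[DR15]{DR} A.~Duncan and Z.~Reichstein, \emph{Versality of algebraic group actions and rational points on twisted varieties}, J. Algebraic Geom. 24 (2015).

\bibitem[Fon20]{Fong} P.~Fong, \emph{Connected algebraic groups acting on algebraic surfaces}, arXiv:2004.05101.

\bibitem[Fon23]{Fong3} P.~Fong, \emph{Automorphism groups of $\PP^1$-bundles over geometrically ruled surfaces}, arXiv:2310.19597.

\bibitem[FM24]{FM} P.~Fong and M.~Maccan, \emph{Isotrivial elliptic surfaces in positive characteristic}, arXiv:2405.11602.

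\bibitem[FZ26]{FZ} P.~Fong and S.~Zimmermann, \emph{Automorphism groups of Mori Del Pezzo fibrations over an irrational curve}, arXiv:2603.26416.

\bibitem[GHS03]{GHS} T.~Graber, J.~Harris and J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).

\bibitem[Han88]{Hanamura} M.~Hanamura, \emph{Structure of birational automorphism groups, I: non-uniruled varieties}, Invent. Math. 93 (1988).

\bibitem[Isk80]{Isk79} V.~A.~Iskovskikh, \emph{Minimal models of rational surfaces over arbitrary fields}, Math. USSR Izv. 14 (1980).

\bibitem[Isk96]{Isk96} V.~A.~Iskovskikh, \emph{Factorization of birational maps of rational surfaces from the viewpoint of Mori theory}, Russian Math. Surveys 51 (1996).

\bibitem[Kol24]{Kollar} J.~Koll\'ar, \emph{Automorphisms of unstable $\PP^1$-bundles}, arXiv:2405.18201.

\bibitem[Ros56]{Rosenlicht} M.~Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. 78 (1956).

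\bibitem[Tre22]{Trepalin} A.~Trepalin, \emph{Birational classification of pointless del Pezzo surfaces of degree $8$}, arXiv:2202.11030.

\bibitem[Ume85]{Umemura} H.~Umemura, \emph{On the maximal connected algebraic subgroups of the Cremona group II}, Adv. Stud. Pure Math. 6 (1985).

\end{thebibliography}

\end{document}
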